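\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\def\x{{\bf x}}\def\u{{\bf u}}
\def\mE{{\mathbb E}}\def\mP{{\mathbb P}}\def\mB{{\mathbb B}}
\def\cK{{\mathcal K}}\def\cE{{\mathcal E}}\def\cH{{\mathcal H}}
\def\cX{{\mathcal X}}\def\cA{{\mathcal A}}\def\cG{{\mathcal G}}
\def\tr{{\rm tr}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Random matrix discrepancy -- exact second moment and limit law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{{\bf Abstract}}\vspace*{0.1in}

We study the discrepancy $\kappa_*=d^{-1/2}\min_{\x\in\mB^n}\|\sum_i\bar A_i\x_i\|$ of $n$ independent $d\times d$ GOE matrices, where $\mB^n=\{\pm n^{-1/2}\}^n$ and $n/d^2\to\alpha$. The first moment \cite{Mai} and lifted random duality theory \cite{Sto} give the same lower bound $\bar h(\alpha)$ on $\kappa_*$.

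We go from this bound to the limiting distribution. (i) We solve the two-matrix model that governs pairs of signings. This gives the exponential rate of the second moment in closed form, for every $\alpha$ and every margin. (ii) When this rate satisfies an explicit inequality, $\kappa_*\to\bar h(\alpha)$, the fluctuations of $\kappa_*$ have order $d^{-2}$, and their limit is a reflected Gumbel variable plus an independent Gaussian. (iii) We prove the inequality for all $\alpha\ge 2/3$ and for all sufficiently small $\alpha$. (iv) Above the threshold, under the same inequality, the number of solutions is asymptotically lognormal, the planted model is contiguous, and typical solutions are isolated.

\vspace*{0.15in}\noindent{\bf Index Terms: Matrix discrepancy; Two-matrix model; Loop equations; Extreme values}.

\section{Introduction}

Discrepancy problems ask for signs that make a sum of given objects small. For Gaussian vectors and the $\ell_\infty$ norm one obtains the symmetric binary perceptron (SBP), whose threshold is understood down to its limit law. For Gaussian matrices and the operator norm much less is known.

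The difficulty is that an operator norm constraint does not split into independent rows. In the SBP, the probability that two signings are both solutions is a power of a two-dimensional integral. For matrices it is the partition function of two coupled random matrices between hard walls. We compute this quantity and use it to find the law of the discrepancy.

\subsection{Relevant prior work}

\noindent\underline{\textbf{\emph{Vector discrepancy}}} The worst-case theory goes back to Spencer \cite{Spe}. The SBP was introduced in \cite{APZ}. Its sharp threshold and the isolation of its typical solutions were proved in \cite{PX,ALS}, and \cite{ALS} also proved a lognormal limit and contiguity. Sah and Sawhney \cite{SS} found the limit law of the threshold. Du, Gong, Huang and Li \cite{DGHL} obtained free energy fluctuations for even perceptrons by comparison with a spherical Hopfield model. These models all have independent constraints.

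\vspace{.1in}
\noindent\underline{\textbf{\emph{Matrix discrepancy}}} The random problem was introduced in \cite{KZ}, and \cite{KOWZ} treats the regime $n\gg d^2$. In the proportional regime, Maillard \cite{Mai} computed the first moment bound $\bar h(\alpha)$. He also proved a nonmatching upper bound, which is nontrivial for $\alpha$ above roughly $5.67$. The sharp second moment, the sharp threshold and the freezing of solutions are listed there as open problems. Stojnic \cite[Corollary 1]{Sto} rederived the lower bound $\bar h(\alpha)$ by lifted random duality, suggested from a Hopfield proxy that it is nearly exact, and left its tightness open. Algorithms and algorithmic barriers are studied in \cite{CE,KL,Sto}.

\subsection{Our contributions}

\begin{itemize}
\item \emph{Exact second moment.} We find the large deviation rate for two correlated GOE matrices to both have norm at most $\kappa$. Its derivative in the correlation is an explicit algebraic function. This answers the sharp second moment problem of \cite{Mai}. (See Theorem \ref{thm:pair}.)

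\item \emph{Limit law.} We call $\alpha$ regular if this rate satisfies the inequality (\ref{eq:reg}). For regular $\alpha$,
\[
\frac{\beta d^2}{2\bar h}(\kappa_*-\bar\kappa_d)\ \Longrightarrow\ \log\mathsf e+\sigma\xi+\frac{\sigma^2}{2},\qquad
\beta=\Big(1-\frac{\bar h^2}{4}\Big)^2,\quad \sigma^2=-\frac12\log\Big(1-\frac{\beta^2}{2\alpha}\Big).
\]
Here $\bar\kappa_d\to\bar h$ is the finite-$d$ first moment point, and $\mathsf e$ and $\xi$ are independent standard exponential and standard normal variables. We also obtain the joint law of all near-optimal values. (See Theorem \ref{thm:main}.)

\item \emph{Range.} Every $\alpha\ge2/3$ and every sufficiently small $\alpha$ is regular. (See Theorem \ref{thm:range}.)

\item \emph{Solution space.} We prove a lognormal limit, contiguity and isolation of typical solutions. (See Corollary \ref{cor:above}.)
\end{itemize}

Three ideas are borrowed. Loop equations for two-matrix models with hard edges are due to Eynard \cite{Eyn}. Explaining the lognormal factor by a spherical quadratic model is the approach of \cite{DGHL}. Stopping shortly before the end and then decoupling the surviving solutions is the strategy of \cite{SS}. There it is done by adding rows, which is not possible here, so we resample the disorder instead.

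\section{Mathematical setup}

\subsection{Problem formulation}

Let $\bar A_i=(A_i+A_i^T)/\sqrt2$, where $A_1,\dots,A_n$ are independent $d\times d$ matrices of independent standard normals. For a unit vector $\u$ set
\[
W(\u)=\frac1{\sqrt d}\sum_{i=1}^n\bar A_i\u_i,\qquad \kappa_*=\min_{\x\in\mB^n}\|W(\x)\|,
\]
where $\|\cdot\|$ is the operator norm. All limits are taken with $n/d^2\to\alpha\in(0,\infty)$.

The symmetric matrices form a space of dimension $N=d(d+1)/2$. We give it the inner product $\langle A,B\rangle=\frac d2\tr AB$ and the corresponding norm $|\cdot|$. A GOE matrix is a standard Gaussian vector in this space, and $W(\u),W(\u')$ are GOE matrices with correlation $\u^T\u'$. We write $\tau=\frac1d\tr$.

For a margin $\kappa\in(0,2)$ put
\[
\cK=\{W:\|W\|\le\kappa\},\qquad a=\kappa^2/4,\qquad \beta=(1-a)^2.
\]
The margin may depend on $d$ if it converges in $(0,2)$, and then $a$ and $\beta$ refer to the limit. Positive constants $c,C$ do not depend on $d$. Since $\x$ and $-\x$ have the same value, we work with $\cX=\{\x\in\mB^n:\x_1>0\}$ and let $Z=\#\{\x\in\cX:W(\x)\in\cK\}$.

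We use three standard facts.
\begin{itemize}
\item[(F1)] Marginals of log-concave functions are log-concave \cite{Pre}.
\item[(F2)] A density $e^{-V}$ on a convex set with $\nabla^2V\succeq\frac12I$ satisfies ${\rm Var}\,F\le2\mE|\nabla F|^2$ \cite{BL}.
\item[(F3)] The correlation between functions of two jointly Gaussian vectors is at most the largest canonical correlation of the vectors \cite[Chapter 10]{Jan}.
\end{itemize}

\subsection{First moment and two-point function}

Let $p_d(\kappa)=\mP(W\in\cK)$ for a GOE matrix $W$. Maillard \cite{Mai} proved
\begin{equation}\label{eq:J}
-\frac1N\log p_d(\kappa)\to J(a)=\frac12\log\frac1a-\frac34+a-\frac{a^2}4=\int_a^1\frac{(1-b)^2}{2b}\,db .
\end{equation}
The bound $\bar h=\bar h(\alpha)$ of \cite{Mai,Sto} solves $J(\bar h^2/4)=2\alpha\log2$. We define $\bar\kappa_d$ by $2^{n-1}p_d(\bar\kappa_d)=1$, so $\bar\kappa_d\to\bar h$. By (F1), $\log p_d$ is concave in $\kappa$. Hence (\ref{eq:J}) may be differentiated, and locally uniformly
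\begin{equation}\label{eq:slope}
\frac1N\frac{\partial\log p_d}{\partial\log\kappa}=1-\frac1N\mE\big[|W|^2\,\big|\,W\in\cK\big]\to\beta .
\end{equation}

For GOE matrices $W,W'$ with correlation $q$ define
\[
P_d(q)=\mP(W,W'\in\cK),\qquad R_d(q)=P_d(q)/p_d^2,\qquad G_d(q)=\tfrac1N\log R_d(q).
\]
By the Hermite expansion, $R_d$ is a power series in $q^2$ with nonnegative coefficients. So it is even and increasing in $|q|$, and $\log R_d$ is convex in $\log|q|$. Throughout,
\[
s=1-q^2,\qquad \theta=q/s,\qquad I(q)=\sum_{k\ge1}\frac{q^{2k}}{2k(2k-1)} .
\]
Here $I$ is the rate function of the overlap of two uniform signings, and $I(1)=\log2$.

Let $\mE_q$ denote expectation conditional on $W,W'\in\cK$. The conditional density is proportional to $\exp(-(|W|^2+|W'|^2)/2s+\theta\langle W,W'\rangle)$, so (F2) applies to it. Set $m_2=\mE_q|W|^2/N$, $m_{11}=\mE_q\langle W,W'\rangle/N$ and
\begin{equation}\label{eq:PiGa}
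\Pi=1-\frac{m_2-qm_{11}}{s},\qquad \Gamma=q-\frac{2qm_2-(1+q^2)m_{11}}{s}.
\end{equation}
Differentiating the Gaussian integral gives
\begin{equation}\label{eq:der}
\frac1N\frac{\partial\log P_d}{\partial\log\kappa}=2\Pi,\qquad G_d'(q)=\frac{\Gamma}{s}.
\end{equation}

\section{Characterization of the two-point function}\label{sec:pair}

Our analysis has four steps:
\begin{enumerate}
\item \emph{Finding the spectral curve.}
\item \emph{Handling the spectral curve}, which gives the limit of $G_d$.
\item \emph{Refining the limit near $q=0$.}
\item \emph{Refining the limit near $q=1$.}
\end{enumerate}
We first state the outcome of the first two steps. For $q\in[0,1)$ and $\lambda\in(0,1]$ put
\[
r=q^2\lambda^2,\qquad M=1-3r+\lambda^2r(3-r)=(1-r)^3+s\lambda^2r(3-r),\qquad S=1+3r-\lambda^2r(3+r),
\]
and consider the equation
\begin{equation}\label{eq:lam}
a=\frac{s\lambda(1+\lambda r)^2}{(1+r)M}.
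\end{equation}
Its right side tends to $0$ as $\lambda\to0$ and equals $1$ at $\lambda=1$. Its logarithmic derivative with respect to $\log\lambda$ is
\begin{equation}\label{eq:mono}
\frac{1-r}{1+r}+\frac{6r(1-\lambda)\,[1+2\lambda-\lambda r(2+\lambda)]}{(1+\lambda r)M}\ \ge\ \frac s2 .
\end{equation}
So (\ref{eq:lam}) has a unique root $\lambda\in(0,1)$. With this root define
\begin{equation}\label{eq:Xi}
\Xi(a,q)=\frac{(1-\lambda)^4(1-r)^3S}{(1+r)^2M^2},\qquad G_a(q)=\int_0^q\frac{q'\,\Xi(a,q')}{1-q'^2}\,dq' .
\end{equation}

\begin{theorem}\label{thm:pair}
For every $\kappa\in(0,2)$, $G_d\to G_a$ uniformly on $[0,1]$, and $G_a(1)=J(a)$. Consequently, for every $\alpha>0$,
\[
\lim\frac1N\log\frac{\mE Z^2}{(\mE Z)^2}=\max_{0\le q\le1}\big[G_a(q)-2\alpha I(q)\big].
\]
\end{theorem}

\subsection{Finding the spectral curve}

Fix $q\in(0,1)$. Pass to a subsequence along which $\mE_q\tau$ of every monomial in $W,W'$ converges, and write $\tau_\infty$ for the limit. Until the end of Section \ref{sec:handle}, the symbols $m_2,m_{11},\Pi,\Gamma$ denote limits along this subsequence. For real $x,y$ outside $[-\kappa,\kappa]$ let
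\[
g(x)=\tau_\infty\big[(x-W)^{-1}\big],\qquad H(x,y)=\tau_\infty\big[(x-W)^{-1}(y-W')^{-1}\big],
\]
\[
X=x^2-\kappa^2,\qquad Y=y^2-\kappa^2,\qquad D_1=x-qy-sg(x),\qquad D_2=y-qx-sg(y),
\]
\[
\omega=\frac q{s^2}(x-qy)(y-qx)-1 .
\]

\begin{lemma}\label{lem:curve}
There is a constant $c_0$ such that
\begin{equation}\label{eq:curve}
\frac1s\,XYD_1D_2\,(\theta-H)=\cE(x,y):=\omega XY+\Pi(X+Y)-\Gamma xy-c_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi(W)=(\kappa^2-W^2)(x-W)^{-1}=-X(x-W)^{-1}+x+W$. Integrate by parts in $W$ along the vector field given by the symmetric part of $\varphi(W)(y-W')^{-1}$. At almost every boundary point of $\cK$ the normal is $\pm{\bf v}{\bf v}^T$ for an eigenvector ${\bf v}$ with eigenvalue $\pm\kappa$. Since $\varphi(W){\bf v}=0$, there is no boundary term.

On symmetric matrices, the map sending $B$ to the symmetric part of $ABC$ has trace $\frac12(\tr A\,\tr C+\tr AC^T)$. By (F2), the normalized traces that appear have variance $O(d^{-2})$, so their products factorize in the limit. Dividing by $d^2/2$ we obtain
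\begin{align*}
s\,[-Xg(x)H+g(y)]&=\tau_\infty\big[\varphi(W)(W-qW')(y-W')^{-1}\big]\\
&=-X\big[(x-qy)H-g(y)+qg(x)\big]+\tau_\infty\big[(x+W)(W-qW')(y-W')^{-1}\big].
\end{align*}
The last term is affine in $x$. Also $D_1(H-\theta)=D_1H+qg(x)-\theta(x-qy)$. Hence, for fixed $y$, the function $XD_1(\theta-H)$ is a polynomial in $x$ of degree at most $3$. The left side of (\ref{eq:curve}) is therefore a polynomial in $x$ of degree at most $4$. By symmetry the same holds in $y$, so it is a polynomial in $(x,y)$.

To identify it, expand at infinity:
\[
g(x)=\frac1x+\frac{m_2}{x^3}+\cdots,\qquad H=\frac1{xy}+\frac{m_2}{x^3y}+\frac{m_{11}}{x^2y^2}+\frac{m_2}{xy^3}+\cdots .
\]
Collecting terms by total degree and using (\ref{eq:PiGa}),
\[
\frac1sD_1D_2(\theta-H)=\omega+\frac{\Pi}{x^2}+\frac{\Pi}{y^2}-\frac{\Gamma}{xy}+(\text{terms of total degree}\le-4).
\]
Multiplying by $XY$ determines the polynomial up to its constant term.
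\end{proof}

\subsection{Handling the spectral curve}\label{sec:handle}

We show that the curve $\cE=0$ is rational. This determines $\Pi$ and $\Gamma$.

\vspace{.05in}\noindent\emph{A real arc.} By (F1), $\log P_d$ is concave in $\kappa$. It tends to $0$ at margin $3$, and at margin $\kappa$ it is at most $\log p_d\le-cN$. So (\ref{eq:der}) gives $\Pi>0$.

For large $y$ it follows that $\cE(\kappa,y)\ne0$. Since $0\le H\le g(x)/(y-\kappa)$ for $x,y>\kappa$, identity (\ref{eq:curve}) forces $g(x)\to\infty$ as $x\downarrow\kappa$. Consider the arc $D_1=0$, that is,
\[
y=\frac{x-sg(x)}{q},\qquad x\in(\kappa,\infty).
\]
Along it $y$ increases from $-\infty$ to $\infty$ with slope at least $1/q$, and the arc meets both lines $y=\pm x$. The polynomial $\cE$ vanishes on it for large $x$, hence everywhere on it by analyticity. On the arc $\omega=xg-g^2-1$. Thus $\omega\to-\infty$ as $x\downarrow\kappa$, and $\omega\to0$ as $x\to\infty$.

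Let $x_\pm$ be the points of the arc where $y=\pm\kappa$. The quadratic $\cE(x,\kappa)=\Pi X-\Gamma\kappa x-c_0$ has roots $x_+$ and $-x_-$. Hence $\Gamma\kappa=\Pi(x_+-x_-)\le2q\kappa\Pi$, and
\[
B_0:=\Pi(1+q^2)/q-\Gamma>0 .
\]

\vspace{.05in}\noindent\emph{A singular cubic.} Put $t=xy$. Then
\begin{equation}\label{eq:pm}
(x\pm y)^2=\frac{(1\pm q)^2}{q}\,t-\frac{s^2}{q^2}(\omega+1).
\end{equation}
In the variables $(t,\omega)$ we have $\cE=\omega t^2+B(\omega)t+C(\omega)$. Here $B$ is affine with $B(0)=B_0$, and $C$ is quadratic with positive leading coefficient.

For $x>x_+$ on the arc, $H\ge g(y)/(x+\kappa)$, which tends to $\infty$ as $x\downarrow x_+$. Also $H\to0$ as $x\to\infty$. So $H=\theta$ at some point of the arc. Two factors on the left of (\ref{eq:curve}) vanish there, and so $\nabla\cE=0$. We claim that the image of this point is a singular point of the cubic.
\begin{itemize}
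\item If $x\ne y$ at this point, then $(t,\omega)$ are local coordinates, and the claim follows.
\item If $x=y$, then also $D_2=0$, so $\cE$ vanishes to third order in $(x,y)$. It then has no linear term in $(x+y,(x-y)^2)$, and these are local coordinates on the $(t,\omega)$ plane.
\end{itemize}

Now $4\omega\cE=(2\omega t+B)^2-\Delta(\omega)$, where $\Delta=B^2-4\omega C$ is a cubic with negative leading coefficient. The singular point gives a real double root of $\Delta$, so
\[
\Delta(\omega)=k(\omega-\omega_1)^2(\omega_0-\omega),\qquad k>0 .
\]
From $k\omega_1^2\omega_0=B_0^2$ we get $\omega_0>0$.

\vspace{.05in}\noindent\emph{Parametrization.} On the arc let $\zeta=(2\omega t+B)/(\sqrt{k\omega_0}\,(\omega-\omega_1))$. Then $\zeta^2=1-\omega/\omega_0$, so $\zeta$ is analytic there, and
\[
\omega=\omega_0(1-\zeta^2),\qquad t=\frac{\sqrt{k\omega_0}\,(\omega-\omega_1)\zeta-B(\omega)}{2\omega}.
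\]
The last numerator vanishes at exactly one of $\zeta=\pm1$. So $t$ is a rational function of $\zeta$ with just two poles, both simple: one at some $\zeta_0\in\{\pm1\}$ and one at $\infty$.

Since $t$ is finite on the arc, we may put $\eta=1/|\zeta-\zeta_0|$, which is analytic there. Then
\[
t=t_1\eta+t_0+t_{-1}/\eta,\qquad \omega=-\omega_0(\eta^{-2}\pm2\eta^{-1}).
\]
The behaviour at the two ends of the arc shows that $\eta\to0$ as $x\downarrow\kappa$, that $\eta\to\infty$ as $x\to\infty$, and that $t_1>0$.

By (\ref{eq:pm}), $\eta^2(x\pm y)^2$ are cubic polynomials in $\eta$. Their leading coefficients are $(1\pm q)^2t_1/q$, and they have the same positive constant term. Each is nonnegative on $(0,\infty)$ and has a zero there, which must be double. Thus
\[
(x\pm y)^2=\gamma^2(\eta+b_\pm)(1\pm q-c_\pm/\eta)^2,\qquad \gamma,c_\pm>0,\qquad b_+c_+^2=b_-c_-^2>0 .
\]
After rescaling $\eta$ we may write $b_\pm=(1\pm\epsilon)^2$ and $c_\pm=\varrho(1\mp\epsilon)$, with $|\epsilon|<1$ and $\varrho>0$.

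Substitute $\eta=(1-w^2)(1-\epsilon^2w^2)/w^2$ with $w\in(0,1)$, so that $\sqrt{\eta+b_\pm}=1/w\pm\epsilon w$. Take analytic square roots, fixing the signs by $y\pm x>0$ for large $x$. This gives
\begin{equation}\label{eq:param}
x=\gamma\Big(\frac qw+\epsilon w+\frac{\varrho\epsilon w}{1-\epsilon^2w^2}\Big),\qquad
y=\gamma\Big(\frac1w+q\epsilon w-\frac{\varrho w}{1-w^2}\Big).
\end{equation}
In Appendix \ref{app} we expand (\ref{eq:param}) at $w=0$ and $w=1$. The result is that $\lambda=\epsilon/q$ lies in $(0,1)$ and solves (\ref{eq:lam}), and that $\Gamma=q\,\Xi(a,q)$.

\begin{proof}[Proof of Theorem \ref{thm:pair}]
All subsequential limits of $\Gamma$ agree, so $G_d'\to q\Xi/s$ on $(0,1)$. Since $|G_d'|\le C/s^2$, we get $G_d\to G_a$ on $[0,1)$.

Next, $G_d(q)\le G_d(1)\to J(a)$. Writing $W'=qW+\sqrt s\,W''$ with $W''$ independent of $W$ gives $P_d(q)\ge p_d(\kappa-3\sqrt s)\,p_d(3)$. These two bounds show $G_a(q)\to J(a)$ as $q\uparrow1$. Monotonicity makes the convergence uniform. Finally, $\mE Z^2/(\mE Z)^2$ is the average of $R_d$ over the overlap of two uniform signings, and Stirling's formula gives the last claim.
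\end{proof}

\subsection{Refining the limit near $q=0$}

\begin{lemma}\label{lem:local}
For $0<q\le1/2$ we have $G_d(q)=\frac12q^2\,[\beta^2+O(q)+o(1)]$, where both error terms are uniform.
\end{lemma}

\begin{proof}
Let $F$ be the normalized trace of a fixed polynomial in $W,W'$. Then $\frac{d}{dq}\mE_qF$ is the covariance of $F$ with the $q$-derivative of the log-density. By (F2) their variances are $O(d^{-2})$ and $O(d^2)$. Hence $\mE_qF=\mE_0F+O(q)$. With (\ref{eq:slope}) this gives $m_2=1-\beta+O(q)+o(1)$.

For $m_{11}$ we need a relative estimate. Conjugating $W'$ by rotations preserves $\cK$ and $|W'|$. Integrate by parts along the generators $\Omega=E_{ij}-E_{ji}$, $i<j$, and use $\sum_\Omega[\Omega,[\Omega,W']]=-2d(W'-\tau(W')I)$. This gives the exact identity
\begin{equation}\label{eq:rot}
\mE_q\big[\tau(WW')-\tau(W)\tau(W')\big]=\theta\,\mE_q\big[\tau(W^2W'^2)-\tau(WW'WW')\big].
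\end{equation}

To bound $\mE_q[\tau(W)\tau(W')]$, vary the coupling from $0$ to $\theta$ with $s$ fixed. The expectation starts at $0$. By symmetry and (F2), $\tau(W)$ has mean $0$ and variance $O(d^{-2})$, so ${\rm Var}(\tau(W)\tau(W'))=O(d^{-4})$. Since ${\rm Var}\langle W,W'\rangle=O(d^2)$, we obtain $\mE_q[\tau(W)\tau(W')]=O(q/d)$.

At $q=0$ the matrices are independent and orthogonally invariant, so $\mE_0\tau(W^2W'^2)\to(1-\beta)^2$. Their entries have mean $0$ and variance $O(1/d)$. Hence $\mE_0[W'AW']=c_1A+c_2(\tr A)I$ for symmetric $A$, with $c_1,c_2=O(1/d)$, and $\mE_0\tau(WW'WW')\to0$.

Now (\ref{eq:rot}) gives $m_{11}=q\,[(1-\beta)^2+O(q)+o(1)]$. By (\ref{eq:PiGa}) and (\ref{eq:der}), $G_d'(q)=q\,[\beta^2+O(q)+o(1)]$.
\end{proof}

This agrees with (\ref{eq:Xi}), where $q=0$ gives $\lambda=a$ and $\Xi=\beta^2$.

\subsection{Refining the limit near $q=1$}

We need a bound that remains useful for a single sign flip. It comes from the many eigenvalues that lie close to the wall. The first lemma uses the usual logarithmic energy argument.

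\begin{lemma}\label{lem:edge}
Let $\kappa$ range over a compact subset of $(0,2)$. There are $c_1,c>0$ such that the following holds for large $d$ and $d^{-3/4}\le\delta\le1$. A GOE matrix conditioned on $\cK$ has at least $c_1d\sqrt\delta$ eigenvalues in $[\kappa(1-\delta/2),\kappa]$, except with probability $e^{-cd^2\delta}$.
\end{lemma}

\begin{proof}
Write the eigenvalues as $\kappa\cos\vartheta_i$ with $\vartheta_i\in[0,\pi]$, and let $C_k=\sum_i\cos k\vartheta_i$. The angles have density proportional to
\[
F=e^{-adC_2/2}\prod_{i<j}2|\cos\vartheta_i-\cos\vartheta_j|\prod_i\sin\vartheta_i .
\]
Let $\mu(d\vartheta)=(1-a\cos2\vartheta)\,d\vartheta/\pi$ and $\mu_k=\int\cos k\vartheta\,d\mu$. Then $\mu_2=-a/2$, and $\mu_k=0$ for all other $k\ge1$. Jensen's inequality with respect to $\mu^{\otimes d}$ gives $\log\int F\ge a^2d^2/8-Cd$.

For an upper bound on $F$, write $2|\cos\vartheta-\cos\vartheta'|=|1-e^{i(\vartheta+\vartheta')}||1-e^{i(\vartheta-\vartheta')}|$. Apply $|1-e^{i\phi}|\le b^{-1/2}|1-be^{i\phi}|$ with $b=1-1/d$ and expand the logarithm:
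\[
\log F\le-\sum_{k\ge1}\frac{b^k}{k}C_k^2-\frac{ad}2C_2+Cd\log d\le\frac{a^2d^2}8-\frac{d^2}4Q+C'd\log d,
\qquad Q=\sum_{k\le d}\frac1k\Big(\frac{C_k}d-\mu_k\Big)^2 .
\]
Thus $\mP(Q\ge u)\le\exp(-ud^2/4+Cd\log d)$.

Let $h=\sqrt\delta$. Take a smooth even function $\chi$ with $0\le\chi\le1$, supported in $[-1,1]$ and equal to $1$ near $0$. The cosine coefficients of $\chi(\vartheta/h)$ are $O(h(1+kh)^{-3})$. By Cauchy--Schwarz,
\[
\frac1d\#\{i:\vartheta_i\le h\}\ge\frac1d\sum_i\chi(\vartheta_i/h)\ge ch-C\sqrt Q-C(dh)^{-2}.
\]
Take $u$ to be a small multiple of $h^2$.
\end{proof}

\begin{lemma}\label{lem:freeze}
There are $t_0,c>0$ such that, for large $d$ and $0<t\le t_0$,
\[
P_d(1-2t)/p_d\le\exp\big(-cd^2\,t\,\min(t^{-1/3},d^{1/3})\big).
\]
Consequently, after decreasing $t_0$,
\begin{equation}\label{eq:iso}
\sum_{1\le j\le t_0n}\binom nj\frac{P_d(1-2j/n)}{p_d}\to0 .
\end{equation}
\end{lemma}

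\begin{proof}
First let $t\ge1/d$. The matrices $U=(W+W')/2$ and $V=(W-W')/2$ are independent GOE matrices multiplied by $\sqrt{1-t}$ and $\sqrt t$. If $W,W'\in\cK$, then $U\in\cK$ and $U\pm V\preceq\kappa I$. By the equality in (\ref{eq:slope}), $\mP(U\in\cK)\le(1-t)^{-N/2}p_d\le e^{Nt}p_d$.

Put $\delta=(c_1t)^{2/3}$ and $k=\lceil c_1d\sqrt\delta\,\rceil$, and apply Lemma \ref{lem:edge} to $U/\sqrt{1-t}$. Given $U\in\cK$, the matrix $U$ has $k$ eigenvalues in $[\kappa-\delta,\kappa]$, except with probability $e^{-cd^2\delta}$. The compression of $V$ to the span of their eigenvectors must then have norm at most $\delta$.

This compression is a $k\times k$ GOE matrix multiplied by $\sqrt{tk/d}\ge\delta$. So the event has probability at most $p_k(1)\le e^{-ck^2}$. Altogether $P_d(1-2t)/p_d\le2\exp(Nt-cd^2t^{2/3})$, which proves the bound for $1/d\le t\le t_0$.

The function $\log(P_d(q)/p_d)$ is convex in $\log q$ and vanishes at $q=1$. The case $t<1/d$ therefore follows from the case $t=1/d$. Finally, (\ref{eq:iso}) follows from $\binom nj\le(en/j)^j$.
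\end{proof}

\section{Characterization of $\kappa_*$}

Call the pair $(\kappa,\alpha)$ \emph{regular} if
\begin{equation}\label{eq:reg}
\beta^2<2\alpha\qquad\text{and}\qquad G_a(q)<2\alpha I(q)\quad\text{for all }0<q<1 .
\end{equation}
Call $\alpha$ regular if $(\bar h(\alpha),\alpha)$ is regular. For a regular pair set
\[
\sigma^2=-\tfrac12\log\big(1-\beta^2/(2\alpha)\big),\qquad \Lambda=e^{\sigma\xi-\sigma^2/2},\qquad \xi\sim\mathcal N(0,1).
\]

\begin{theorem}\label{thm:main}
Let $\alpha$ be regular and $\beta=(1-\bar h^2/4)^2$. Set $t_\x=\beta N\log(\|W(\x)\|/\bar\kappa_d)$. The counting process $t\mapsto\#\{\x\in\cX:t_\x\le t\}$ converges in finite-dimensional distributions to that of a Poisson process with random intensity $\Lambda e^t\,dt$. In particular,
\[
\mP\Big(\kappa_*>\bar\kappa_d+\frac{2\bar h}{\beta d^2}\,t\Big)\to\mE\exp(-\Lambda e^t)\qquad\text{for every real }t,
\]
and $\kappa_*\to\bar h(\alpha)$ in probability and in mean.
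\end{theorem}

The proof takes the next three subsections. In the first two, $(\kappa,\alpha)$ is any regular pair, and we assume that $m=\mE Z=2^{n-1}p_d(\kappa_d)$ is bounded away from $0$.

\subsection{Summing over overlaps}

\begin{lemma}\label{lem:sum}
Let $q$ be the overlap of two independent uniform signings. Then
\[
\mE\big[R_d(q);\,|q|<1\big]\to e^{\sigma^2},\qquad \mE\big[R_d(q);\,n^{-1/4}\le|q|<1\big]\to0 .
\]
\end{lemma}

\begin{proof}
The range $1-2t_0\le|q|<1$ contributes $1/m$ times the sum in (\ref{eq:iso}). For fixed $q_0>0$, the range $q_0\le|q|\le1-2t_0$ contributes $O(e^{-cn})$. This follows from Theorem \ref{thm:pair}, (\ref{eq:reg}) and $\mP(q=q')\le e^{-nI(q')}$.

If $q_0$ is small, Lemma \ref{lem:local} gives $R_d(q)\le e^{bnq^2/2}$ on $|q|\le q_0$ for some $b<1$. This bound is uniformly integrable because $\sqrt n\,q$ is $1$-subgaussian. The second claim follows. For the first, $\sqrt n\,q\Rightarrow\xi$, and Lemma \ref{lem:local} identifies the limit as $\mE e^{\beta^2\xi^2/(4\alpha)}=e^{\sigma^2}$.
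\end{proof}

\subsection{A spherical model as a proxy for the number of solutions}

For complex $|b|<1$ define
\[
\ell_b(W)=(1+b)^{-N/2}\exp\Big(\frac{b|W|^2}{2(1+b)}\Big),\qquad L(b)=\int\ell_b(W(\u))\,d\u ,
\]
where $d\u$ is the uniform probability on the unit sphere. For real $b$, $\ell_b$ is the density of a Gaussian of variance $1+b$ relative to the standard one. So $L(b)$ is the likelihood ratio of a spiked covariance model with $N$ samples in dimension $n$.

We use Theorem 7 of Onatski, Moreira and Hallin \cite{OMH}. With $n/N\to2\alpha$, it states that $\log L(b)$ converges weakly, on compact subintervals of $[0,\sqrt{2\alpha})$, to a Gaussian process with mean $\frac14\log(1-\frac{b^2}{2\alpha})$ and covariance $-\frac12\log(1-\frac{bb'}{2\alpha})$. We need a negative value of $b$.

\begin{lemma}\label{lem:L}
$L:=L(-\beta)$ satisfies $L\Rightarrow\Lambda$ and $\mE L^2\to e^{\sigma^2}$.
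\end{lemma}

\begin{proof}
A Gaussian integral gives $\mE|L(b)|^2=\mE(1-|b|^2q^2)^{-N/2}$, where $q$ has density proportional to $(1-q^2)^{(n-3)/2}$. Since $1-|b|^2q^2\ge(1-q^2)^{|b|^2}$, this is bounded uniformly in large $d$ on compact subsets of the disc $|b|<\min(1,\sqrt{2\alpha})$. The same inequality gives uniform integrability, and so $\mE L^2\to e^{\sigma^2}$.

The random holomorphic functions $L(\cdot)$ are therefore tight on this disc. The law of a random holomorphic function is determined by its restriction to a real interval. By \cite{OMH}, every limit thus has the law of
\[
\exp\Big(\sum_{k\ge1}\frac{\xi_k}{\sqrt{2k}}\Big(\frac b{\sqrt{2\alpha}}\Big)^k+\frac14\log\Big(1-\frac{b^2}{2\alpha}\Big)\Big),
\]
with independent standard normals $\xi_k$. Evaluate this at $b=-\beta$.
\end{proof}

Now split the disorder as $\bar A_i=\rho\bar A_i'+\sqrt{1-\rho^2}\,\bar A_i''$, where $\cA'=(\bar A_i')$ and $\cA''=(\bar A_i'')$ are independent copies of it. Let $\pi_\x=\mP(W(\x)\in\cK\mid\cA')$.

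\begin{lemma}\label{lem:L2}
If $\rho=\rho_d\to1$, then
\[
\mE\Big(\frac1m\sum_{\x\in\cX}\pi_\x-L\Big)^2\le\frac1{m^2}\,\mE\sum_{\x\in\cX}\pi_\x^2+o(1).
\]
\end{lemma}

\begin{proof}
Expand the square. We have $\mE\pi_\x\pi_{\x'}=P_d(\rho^2\x^T\x')\le P_d(\x^T\x')$. By Lemma \ref{lem:sum}, the terms with $\x\ne\x'$ contribute at most $e^{\sigma^2}+o(1)$. Also $\mE L^2\to e^{\sigma^2}$. It remains to show that $\liminf\mE[L\pi_\x]/p_d\ge e^{\sigma^2}$.

Write $\pi_\x$ using a fresh copy of $\cA''$. The resulting matrix has correlation $q=\rho^2\u^T\x$ with $W(\u)$. Under the tilt $\ell_{-\beta}(W(\u))$ it is Gaussian with variance $1-\beta q^2$. By Jensen's inequality,
\[
\frac{\mE[\ell_{-\beta}(W(\u))\,\pi_\x]}{p_d}=\mE\big[\ell_{-\beta q^2}(W)\,\big|\,W\in\cK\big]
\ge\exp\Big(-\frac N2\log(1-\beta q^2)-\frac{\beta q^2\,\mE[|W|^2\mid W\in\cK]}{2(1-\beta q^2)}\Big).
\]
For bounded $nq^2$, the exponent is $\beta^2Nq^2/2+o(1)$ by (\ref{eq:slope}). Integrate over $\u$ and apply Fatou's lemma.
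\end{proof}

\subsection{Decoupling the near-optimal signings}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The event $t_\x\le t$ means that $\|W(\x)\|\le\kappa_d(t):=\bar\kappa_de^{t/(\beta N)}$. By (\ref{eq:slope}), $2^{n-1}p_d(\kappa_d(t))\to e^t$.

Fix $T$ and a function $\phi=\sum_ju_j1_{(-\infty,t_j]}$, a finite sum with $u_j\ge0$ and $t_j\le T$. It suffices to prove
\begin{equation}\label{eq:lap}
\mE\exp\Big(-\sum_{\x\in\cX}\phi(t_\x)\Big)\to\mE\exp(-\Lambda\Phi),\qquad \Phi=\int(1-e^{-\phi(t)})\,e^t\,dt .
\end{equation}
Below, $\cK$, $p_d$, $P_d$, $\pi_\x$ and $m$ refer to the margin $\kappa_d(T)$, so $m\to e^T$.

\vspace{.05in}\noindent\emph{Step 1: choosing the noise.} Fix $\varepsilon\in(0,1)$. By continuity we can choose $\rho=\rho_d$ with $P_d(\rho^2)/p_d=\varepsilon$. Lemma \ref{lem:freeze} and the monotonicity of $P_d$ show that $\rho\to1$. By construction,
\begin{equation}\label{eq:sq}
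\mE\sum_\x\pi_\x^2=m\varepsilon .
\end{equation}

\vspace{.05in}\noindent\emph{Step 2: small probabilities are negligible.} We claim that there is $\pi_0=\pi_0(\varepsilon)>0$, independent of $d$, such that
\begin{equation}\label{eq:small}
\mE\sum_\x\pi_\x1\{\pi_\x<\pi_0\}\le m\varepsilon .
\end{equation}
Fix $\x$. Bias the law of $\cA'$ by $\pi_\x/p_d$, and let $\mathsf z=-\log\pi_\x+\mathsf e$, where $\mathsf e$ is an independent standard exponential. On $[0,\infty)$ the density of $\mathsf z$ is
\[
f(z)=e^{-z}\,\mP(\pi_\x\ge e^{-z})/p_d .
\]
It is at most $1$ by Markov's inequality. By (F1), $\pi_\x$ is a log-concave function of $\cA'$. So the set $\{(\cA',z):\pi_\x\ge e^{-z}\}$ is convex, and $f$ is log-concave by (F1) again.

The mean of $e^{-\mathsf z}$ is $\varepsilon/2$. Hence $\mathsf z\le z_1:=\log(4/\varepsilon)$ with probability at least $\varepsilon/4$, and $f(z_0)\ge b:=\varepsilon/(4z_1)$ for some $z_0\le z_1$. Since $f$ is log-concave with integral $1$, we must have $f(z_0+3/b)\le f(z_0)/2$. Therefore $f(z)\le2^{-b(z-z_0)/3}$ for $z\ge z_0+3/b$. So $\mathsf z$ is tight uniformly in $d$, which gives (\ref{eq:small}).

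\vspace{.05in}\noindent\emph{Step 3: the remaining signings decouple.} Let $\cG=\{\x\in\cX:\pi_\x\ge\pi_0\}$. This set depends only on $\cA'$, and $\mE|\cG|\le m/\pi_0$. The expected number of pairs of distinct points of $\cG$ with $|\x^T\x'|\ge n^{-1/4}$ is at most
\[
\pi_0^{-2}m^2\,\mE\big[R_d(q);\,n^{-1/4}\le|q|<1\big].
\]
This tends to $0$ by Lemma \ref{lem:sum}.

Condition on $\cA'$, and suppose that there is no such pair and that $|\cG|=k\le\log n$. This has probability $1-o(1)$. Each $t_\x$ is now a function of $\sum_i\bar A_i''\x_i$. The largest canonical correlation between this Gaussian vector and the other $k-1$ is the length of the projection of $\x$ on the span of the other signings. That length is at most $2\sqrt k\,n^{-1/4}$. Applying (F3) $k-1$ times,
\[
\mE\Big[\prod_{\x\in\cG}e^{-\phi(t_\x)}\,\Big|\,\cA'\Big]=\prod_{\x\in\cG}(1-\pi_\x^\phi)+O(k^{3/2}n^{-1/4}),
\qquad \pi^\phi_\x=\mE\big[1-e^{-\phi(t_\x)}\mid\cA'\big]\le\pi_\x .
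\]
The product on the right is within $\sum_\x\pi_\x^2$ of $\exp(-\sum_{\x\in\cG}\pi^\phi_\x)$. By (\ref{eq:small}), the signings outside $\cG$ can be restored on both sides at expected cost $O(\varepsilon)$. With (\ref{eq:sq}) we get
\[
\mE\exp\Big(-\sum_\x\phi(t_\x)\Big)=\mE\exp\Big(-\sum_\x\pi^\phi_\x\Big)+O(\varepsilon)+o(1).
\]

\vspace{.05in}\noindent\emph{Step 4: the intensity.} The function $1-e^{-\phi}$ is a linear combination of the indicators $1_{(-\infty,t_j]}$. Apply Lemma \ref{lem:L2} at each margin $\kappa_d(t_j)$, with the same $\rho$. The conditional probabilities at these margins are at most $\pi_\x$, so (\ref{eq:sq}) gives
\[
\mE\Big(\sum_\x\pi^\phi_\x-L\Phi\Big)^2\le C\varepsilon+o(1),
\]
where $C$ depends only on $\phi$ and $T$. Use Lemma \ref{lem:L}, and let $d\to\infty$ and then $\varepsilon\to0$. This proves (\ref{eq:lap}).

The law of $\kappa_*$ is given by the probability that there is no point below $t$. Convergence in mean follows because $\kappa_*\le\|W(\x)\|$, which is uniformly integrable.
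\end{proof}

\subsection{Solutions above the threshold}

The planted model is obtained by choosing $\x$ uniformly and conditioning on $W(\x)\in\cK$. Its disorder has density $Z/\mE Z$ relative to the original one.

\begin{corollary}\label{cor:above}
Let $(\kappa,\alpha)$ be regular with $\kappa>\bar h(\alpha)$. Then $Z/\mE Z\Rightarrow\Lambda$, and the planted and original models are mutually contiguous. With probability tending to $1$, all but an $o(1)$ fraction of the solutions have no other solution within Hamming distance $t_0n$.
\end{corollary}

\begin{proof}
Here $m\to\infty$. Lemma \ref{lem:L2} with $\rho=1$ gives $\mE(Z/m-L)^2\le1/m+o(1)$, so $Z/m\Rightarrow\Lambda$. As $\Lambda>0$ and $\mE\Lambda=1$, Le Cam's first lemma gives mutual contiguity. By (\ref{eq:iso}), the expected number of solutions with another solution within distance $t_0n$ is $o(m)$. Since $m/Z$ is tight, the last claim follows.
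\end{proof}

\section{Checking regularity}

\begin{theorem}\label{thm:range}
There is $\alpha_0>0$ such that every $\alpha\in(0,\alpha_0]\cup[2/3,\infty)$ is regular.
\end{theorem}

Regularity of a pair is preserved when $\alpha$ increases. So Corollary \ref{cor:above} covers the whole satisfiable phase for $\kappa\le\bar h(2/3)\approx0.389$ and for $\kappa$ close to $2$.

In this section $2\alpha=J(a)/\log2$. Put $\cH(s)=\log2-I(q)$. By Theorem \ref{thm:pair}, the second condition in (\ref{eq:reg}) is equivalent to
\begin{equation}\label{eq:goal}
\Psi(s):=J(a)-G_a(q)=\int_0^s\frac{\Xi}{2s'}\,ds'\ >\ \frac{J(a)}{\log2}\,\cH(s),\qquad 0<s<1 .
\end{equation}

\subsection{Elementary bounds}

The function $\cH(s)s^{-2/3}$ is nondecreasing, and hence at most $\log 2$. Indeed,
\[
\tfrac32s\cH'(s)-\cH(s)=\frac34-\log2-\sum_{k\ge1}\frac{(k-1)q^{2k}}{2k(4k^2-1)}
\]
decreases in $q$ and vanishes at $q=1$.

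Put $z=s/a$ and
\[
\phi=\frac{\lambda r(3-r)(1+r)}{(1+\lambda r)^2},\qquad \psi=\frac{\lambda(1+r)(1-r)^2}{(1+\lambda r)^2},\qquad \delta=\frac{\lambda^2-r}{1-r}.
\]
Then $\phi+\psi=\lambda(1+r)^2/(1+\lambda r)^2\le1$. Equation (\ref{eq:lam}) gives
\begin{equation}\label{eq:z}
M=\frac{(1-r)^3}{1-a\phi},\qquad \delta=\frac{a\psi}{1-a\phi},\qquad
\frac1z=(1-a\phi)\frac{\lambda(1+\lambda r)^2}{(1+r)(1-r)^3}\le\frac{\lambda(1+\lambda^2)}{(1-\lambda^2)^3}.
\end{equation}
In particular, $z\le7$ implies $\lambda>1/8$.

\begin{lemma}\label{lem:bounds}
(a) $\Xi\le\big(\frac{1-\lambda}{1-r}\big)^4$. \ (b) If $a\le1/5$ and $z\ge5$, then $\Xi\le\frac z{z+4}$. \ (c) If $z\le7$, then
\[
\Xi\ge0.148\,(1-a)^{8/3}(1-\delta)^4z^{2/3}.
\]
\end{lemma}

\begin{proof}
(a) Use $M\ge(1-r)^3$ and $S\le1+3r\le(1+r)^2/(1-r)$.

(b) By (\ref{eq:z}), $\lambda z\le1/(1-a)$, so $\lambda\le1/4$. On this range the last expression in (\ref{eq:z}) is at most $\lambda+\frac32\lambda^2$. Hence $(1+\lambda)^4\ge1+4/z$. By (a) and $r\le\lambda^2$, we have $\Xi\le(1+\lambda)^{-4}$.

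(c) By (\ref{eq:z}),
\[
\Xi z^{-2/3}=(1-a\phi)^{8/3}(1-\lambda)^4\lambda^{2/3}F(\lambda,r),\qquad F(\lambda,r)=\frac{S\,(1+\lambda r)^{4/3}}{(1+r)^{8/3}(1-r)^5}.
\]
Treat $\lambda$ and $r$ as independent variables. We have $\partial_rS\le3(1-\lambda^2)$ and $S\ge(1-\lambda^2)(1+3r)$. Therefore
\[
\partial_r\log F\le\frac3{1+3r}-\frac4{3(1+r)}+\frac5{1-r}\le\frac{20}{3(1-r)},
\]
and so $F(\lambda,r)\ge(1-\delta)^{20/3}F(\lambda,\lambda^2)$. Also $(1-a\phi)(1-\delta)=1-a(\phi+\psi)\ge1-a$.

It remains to bound $f=(1-\lambda)^4\lambda^{2/3}F(\lambda,\lambda^2)$. With $\nu=\lambda+1/\lambda\in[2,10]$,
\[
f^3=\frac{(\nu^2+2)^3(\nu-1)^4}{(\nu+2)^4\nu^8},\qquad
\frac{d\log f^3}{d\nu}=\frac{2(4-\nu)(\nu^3-\nu^2+2\nu+4)}{\nu(\nu-1)(\nu+2)(\nu^2+2)}.
\]
The minimum is thus at an endpoint. The endpoint values are $27/8192$ and $102^3(3/4)^410^{-8}$, and both exceed $0.148^3$.
\end{proof}

\subsection{The range $\alpha\ge2/3$}

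Here $\beta^2<1<2\alpha$. Also $a\le a_0$, where $J(a_0)=\frac43\log2$, and (\ref{eq:J}) gives $0.0375<a_0<0.038$. Since $J>3/4$ on $(0,a_0]$, the function $J(a)a^{2/3}$ increases there. For fixed $z$, the right side of (\ref{eq:goal}) is therefore increasing in $a$.

\vspace{.05in}\noindent\emph{Case $z\le5$.} Then $s\le0.19$ and $q\ge0.9$. We have $\psi\le\lambda(1-q^2\lambda^2)\le2/(3\sqrt3\,q)<0.43$, so $\delta<0.017$. Lemma \ref{lem:bounds}(c) gives $\Xi\ge0.123\,z^{2/3}$. Integrating, $\Psi(s)\ge0.092\,z^{2/3}$.

On the other hand, $\cH(0.19)\cdot0.19^{-2/3}<0.601$ and $a_0^{2/3}<0.1131$. The right side of (\ref{eq:goal}) is thus at most $\frac43\cdot0.1131\cdot0.601\,z^{2/3}<0.091\,z^{2/3}$.

\vspace{.05in}\noindent\emph{Case $z\ge5$.} Lemma \ref{lem:bounds}(b) gives $G_a'\le q/(s+4a)$ on $[0,q]$, so $G_a(q)\le\frac12\log\frac{1+4a}{s+4a}$. It suffices to show that
\[
\Theta(a,z)=J(a)-\frac12\log\frac{1+4a}{a(z+4)}-\frac{J(a)}{\log2}\,\cH(az)
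\]
is positive. The first two terms have $a$-derivative $1-\frac a2-\frac2{1+4a}<0$. So $\Theta$ is strictly decreasing in $a$ on $(0,\min(a_0,1/z)]$.

If $1/z\le a_0$ we are done, because $\Theta(1/z,z)=0$. Otherwise it is enough to take $a=a_0$. Then $0<q^2\le1-5a_0<0.82$, and
\[
\Theta\ge\frac43\Big(\frac{q^2}2+\frac{q^4}{12}+\frac{q^6}{30}\Big)+\frac12\log\Big(1-\frac{q^2}{1.15}\Big).
\]
In the power series in $q^2$ on the right, every coefficient after the first is negative. So it suffices to check $q^2=0.82$. There the first term exceeds $0.645$ and the second exceeds $-0.625$.

\subsection{Small $\alpha$}

Write $a=1-\varepsilon\ge1/2$. Then $\varepsilon^3/6\le J(a)\le\varepsilon^3/3$, so $\beta^2=\varepsilon^4<2\alpha$ for small $\varepsilon$. Also $z\le2$ and $\lambda>1/8$.

By (\ref{eq:z}), $(1-r)^3\ge s\varepsilon/16$. Hence $\delta\le s/(1-r)\le1/2$ whenever $s\le\sqrt\varepsilon/12$. Lemma \ref{lem:bounds}(c) and the monotonicity of $\Psi$ give
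\[
\Psi(s)\ge c\min\big(\varepsilon^{8/3}s^{2/3},\ \varepsilon^3\big)
\]
with an absolute constant $c$. The right side of (\ref{eq:goal}) is at most $\varepsilon^3s^{2/3}/3$. So (\ref{eq:goal}) holds for small $\varepsilon$ and all $s\le s_1$, where $s_1>0$ is an absolute constant.

For $s\ge s_1$, (\ref{eq:mono}) gives $1-\lambda\le\frac2s\log\frac1a\le C\varepsilon$. Since $1-r\ge s$, Lemma \ref{lem:bounds}(a) gives $\Xi\le C\varepsilon^4$, and so $G_a(q)\le C\varepsilon^4q^2$. For small $\varepsilon$ this is less than $\alpha q^2\le2\alpha I(q)$. This completes the proof of Theorem \ref{thm:range}. \qed

\section{Conclusion}

We computed the second moment rate of random matrix discrepancy in closed form. For every regular $\alpha$, we then replaced the lower bound of \cite{Mai,Sto} by a limit law at scale $d^{-2}$. The Gumbel part of this law comes from nearly independent competing signings. The Gaussian part is the logarithm of $L$, which depends only on the Gram matrix of $\bar A_1,\dots,\bar A_n$.

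The limit law is not proved for every $\alpha$. We verified (\ref{eq:reg}) only for $\alpha\ge2/3$ and for small $\alpha$. For any other given $\alpha$ it is an explicit inequality in one variable. It fails when $\beta^2\ge2\alpha$, which according to the numerical values in \cite{Mai} happens for $\bar h$ roughly between $0.718$ and $1.652$. The variance $\sigma^2$ is undefined there, and the fluctuations of $\kappa_*$ in that range remain open.

\appendix
\section{Determining the parameters in (\ref{eq:param})}\label{app}

Put $w=e^{-v}$, $r=\epsilon^2$, $D(v)=e^v-re^{-v}$ and $\chi=D'/D$. Then
\[
x=\gamma\Big(qe^v+\epsilon e^{-v}+\frac{\varrho\epsilon}{D}\Big),\qquad
y=-\frac{\gamma\varrho}{2v}\Big(1-\frac{2(1+q\epsilon)}{\varrho}\,v+O(v^2)\Big).
\]
The first three derivatives of $1/D$ are $-\chi/D$, $(2\chi^2-1)/D$ and $(5\chi-6\chi^3)/D$, and $\chi(0)=(1+r)/(1-r)$.

\vspace{.05in}\noindent\emph{The wall.} As $v\downarrow0$ we have $x\to\kappa$ and $y\to-\infty$. The equation $\cE=0$ and the definition of $\omega$ give
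\begin{equation}\label{eq:wall}
-\omega X=\Pi-\frac{\Gamma\kappa}{y}+O(v^2),\qquad
-\omega=\frac{q^2y^2}{s^2}\Big(1-\frac{(1+q^2)\kappa}{qy}+O(v^2)\Big).
\end{equation}
So $X=O(v^2)$, and $dx/dv=0$ at $v=0$. This condition reads
\[
\varrho\epsilon\,\frac{1+r}{(1-r)^2}=q-\epsilon .
\]
Since $\varrho>0$, it forces $0<\epsilon<q$. Set $\lambda=\epsilon/q$, so that $r=q^2\lambda^2$, and let $T=1+3r-\lambda r(3+r)$. Write $x=\kappa+x_2v^2/2+x_3v^3/6+O(v^4)$. The derivatives above give
\begin{equation}\label{eq:vals}
\varrho=\frac{(1-\lambda)(1-r)^2}{\lambda(1+r)},\qquad
\kappa=2\gamma q\,\frac{1+\lambda r}{1+r},\qquad
x_2=\frac{2\gamma qT}{1-r^2},\qquad
x_3=-\frac{24\gamma q(1-\lambda)r}{(1-r)^2}.
\end{equation}

\vspace{.05in}\noindent\emph{Normalization.} As $w\to0$ we have $x(x-qy)=sxg(x)\to s$. By (\ref{eq:param}) this means $\gamma^2q\,[\epsilon s+\varrho(\epsilon+q)]=s$. Substituting $\varrho$ and using $\lambda^2s=\lambda^2-r$, we find
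\begin{equation}\label{eq:norm}
(\gamma q)^2M=s\lambda(1+r).
\end{equation}
Together with the formula for $\kappa$ in (\ref{eq:vals}), this is (\ref{eq:lam}).

\vspace{.05in}\noindent\emph{Computing $\Pi$ and $\Gamma$.} We have $X=\kappa x_2v^2\,(1+x_3v/(3x_2)+O(v^2))$. Comparing constant terms in (\ref{eq:wall}) and using (\ref{eq:vals}) and (\ref{eq:norm}),
\[
\Pi=\frac{q^2\gamma^2\varrho^2\kappa x_2}{4s^2}=\frac{(1-\lambda)^2(1-r)^3(1+\lambda r)\,T}{(1+r)^2M^2}.
\]
Comparing the terms of order $v$,
\begin{align*}
\frac\Gamma\Pi&=\Big[\frac{1+q^2}q-\frac{2\gamma(1+q\epsilon)}{\kappa}\Big]+\frac{\gamma\varrho\,x_3}{6\kappa x_2}
=\frac{q(1-\lambda)^2(1+\lambda)}{1+\lambda r}-\frac{q\lambda(1-\lambda)^2(1-r^2)}{(1+\lambda r)\,T}
=\frac{q(1-\lambda)^2S}{(1+\lambda r)\,T},
\end{align*}
where the last step uses $(1+\lambda)T-\lambda(1-r^2)=S$. Multiplying the last two displays gives $\Gamma=q\,\Xi(a,q)$.

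\end{document}
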